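\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tr}{\mathsf{T}}
\newcommand{\filt}{\mathcal{F}}
\newcommand{\filtnz}{\mathcal{F}_{\mathrm{nz}}}
\newcommand{\ord}{\mathcal{O}}

\title{Vineyards and their representatives in matrix multiplication time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vineyard records how the barcode of a filtration evolves as the filtration changes. For a linear homotopy on $m$ cells, the classical algorithm takes $O(m^3)$ time. We compute the entire vineyard, deterministically and over any field, in the matrix multiplication time $O(m^\omega)$ known for a single barcode. More generally, we process any given sequence of updates to a zigzag filtration in amortized time $O(m^{\omega-2})$ per switch and $O(m^{\omega-1})$ per expansion, contraction, or requested representative. The main tool is a truncation of the decomposition to $O(k)$ entries that suffices for $k$ transpositions. We also answer a question of Dey, Hou, and Morozov. The decomposition of the standard reduction can be maintained online in $O(m^2)$ time per operation, which is optimal if it is kept explicitly.
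\end{abstract}

\section{Introduction}

Persistent homology is often applied to data that depend on time or on some other parameter. The barcodes then form a continuous family called a \emph{vineyard}. As the parameter varies, cells pass each other in the filtration order, and a linear homotopy between two functions on $m$ cells may cause $\Theta(m^2)$ such \emph{transpositions}. Cohen-Steiner, Edelsbrunner, and Morozov~\cite{CEM06} repair an $R=DV$ decomposition in $O(m)$ time after each of them, and so compute the vineyard in $O(m^3)$ time. In 2006 this was also the cost of a single barcode. That cost has since dropped to the matrix multiplication time $O(m^\omega)$, where $\omega<2.372$~\cite{MMS11,MS25}. To our knowledge, the published bound for vineyards has remained cubic. Moves and warm starts~\cite{PP21,LN24} save time in practice, but they do so by skipping the intermediate barcodes.

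For zigzag filtrations, Dey and Hou~\cite{DH24} update the barcode under eight operations that suffice to turn any filtration into any other. Dey, Hou, and Morozov~\cite{DHM26} recently extended this to representatives, with $O(m)$ time for a switch and $O(m^2)$ time for an expansion or a contraction. As in earlier work~\cite{CEM06,GL23,LN24}, their representatives depend on the history of the updates. They ask whether efficient updates can reproduce the output of the standard reduction~\cite{ELZ02}, and whether they can restore the old representatives when an operation is undone.

Our main result is that a whole vineyard can be computed in $O(m^\omega)$ time (Theorem~\ref{thm:vineyard}). The algorithm applies to any sequence of the eight operations that is given in advance, as the transpositions of a vineyard are. It spends amortized time $O(m^{\omega-2})=O(m^{0.372})$ on a switch and $O(m^{\omega-1})=O(m^{1.372})$ on an expansion, a contraction, or a requested representative (Theorem~\ref{thm:zigzag}). It accepts arbitrary boundary matrices, and for those the vineyard bound cannot be improved unless rank can be computed faster than matrix multiplication.

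Dynamic matrix algorithms with look-ahead~\cite{SM10,BNS19} do not give this result. They spend $O(m^{\omega-1})$ time per update, which is more than a transposition already costs. They exploit the fact that $k$ updates touch only $O(k)$ rows and columns, and this says nothing once $k\ge m$. We show instead that $k$ transpositions depend on only $O(k)$ \emph{entries} of a suitable decomposition. We give each cell the range of positions it visits and keep only the entries between cells whose ranges overlap (Section~\ref{sec:sketch}). The main step is to update this \emph{sketch} in $O(k^{\omega/2})$ time when the ranges shrink (Section~\ref{sec:refine}). The difficulty is that cells move at very different speeds, and that reordering neighboring columns affects rows scattered over the whole matrix. A recursion on time then finishes the job (Section~\ref{sec:seq}). Shrinking an instance while halving a sequence of updates is an established idea~\cite{Epp94,SM10}, and our use of truncated data resembles the half-gcd algorithm~\cite{Sch71}.

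Section~\ref{sec:standard} answers the question of~\cite{DHM26}. The standard decomposition can be maintained online in $O(m^2)$ time for each of the eight operations, and a single switch can change $\Omega(m^2)$ of its entries. For a sequence given in advance, standard representatives cost only $O(m^{\omega-1})$ amortized time per operation and per request. Appendix~\ref{sec:multi} treats families with several parameters. For example, after $O(m^{3.32})$ preprocessing, the persistent homology transform~\cite{TMB14} of a complex in $\mathbb{R}^3$ can be evaluated in any direction in $O(m)$ time. The method of barcode templates~\cite{LW15,Hic22} takes $O(m^5)$ preprocessing for this.

\section{Background}\label{sec:back}

\paragraph{Persistence and representatives.}
Coefficients lie in an arbitrary field, and a field operation takes unit time. We fix a constant $\omega$ with $2<\omega\le3$ such that $n\times n$ matrices can be multiplied, and hence inverted, in $O(n^\omega)$ time. One can take $\omega<2.372$~\cite{ADV25}.

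Let $D$ be the boundary matrix of a cell-wise filtration. We list its columns in the filtration order and its rows in the \emph{reverse} order. The \emph{pivot} of a non-zero column is then the row of its first non-zero entry. A decomposition $R=DV$ is \emph{reduced} if $V$ is upper triangular with unit diagonal and no two non-zero columns of $R$ share a pivot. The pairs $(\sigma,\tau)$ such that $\sigma$ is the pivot of column $\tau$ of $R$ form the \emph{pairing}. The pairing determines the barcode, and the columns of $R$ and $V$ supply the representatives. We use the same terms for an arbitrary matrix $M$ in place of $D$.

\paragraph{Matrix notations.}
Rows and columns carry fixed labels, which we call \emph{elements}. The rows and the columns are the two \emph{sides}. We write $M[S,S']$ for a submatrix, $M[i,\cdot]$ for a row, and $M[\cdot,j]$ for a column. An \emph{ordering} is a total order on each side. Changing the ordering changes no entry, but it changes which matrices are triangular. A \emph{transposition} exchanges two adjacent elements of one side.

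A \emph{frame} of $M$ for an ordering is a pair $(A,B)$ of invertible upper triangular matrices, indexed by the rows and by the columns of $M$ respectively, such that
\[
P=A^\tr MB
\]
is a partial permutation matrix. If $M$ has at most $n$ rows and $n$ columns, a frame can be computed deterministically in $O(n^\omega)$ time. This is the LEU, or generalized Bruhat, decomposition~\cite{Mal10,DPS17}. Since $MB=(A^\tr)^{-1}P$ and $(A^\tr)^{-1}$ is lower triangular, scaling the columns of $B$ to a unit diagonal gives the matrix $V$ of a reduced decomposition with pairing $P$. A reduced decomposition restricts to one of each leading submatrix, and the number of pairs inside that submatrix equals its rank. The pairing therefore depends only on $M$ and the ordering~\cite{CEM06}.

\subsection{Update operations}

A \emph{zigzag filtration} $\filt$ of length $m$ is a sequence $\varnothing=K_0\leftrightarrow\cdots\leftrightarrow K_m=\varnothing$ of simplicial complexes in which each arrow inserts or deletes one simplex. A \emph{zigzag representative} of a bar assigns a cycle to each index of the bar, so that the classes of these cycles generate the corresponding interval summand of the homology.

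There are eight operations. A \emph{switch} exchanges two adjacent arrows. These may be two insertions (forward), two deletions (backward), or one of each (outward and inward). An \emph{inward expansion} adds an insertion of a simplex followed at once by its deletion. An \emph{outward expansion} adds a deletion followed at once by a reinsertion. The two \emph{contractions} undo the two expansions.

\subsection{Conversion to a non-zigzag filtration}

Dey and Hou~\cite{DH22} turn $\filt$ into an ordinary filtration $\filtnz$ with $m+1$ cells. It starts with a cone vertex. It continues with one cell for each insertion of $\filt$, in order, and ends with the cones over these cells, in the reverse order of their deletions. We need two known facts about it.

\begin{theorem}[\cite{DH22,DHM25}; see {\cite[Theorem 1]{DHM26}}]\label{thm:apex}
The bars of $\filt$ correspond bijectively to the pairs of $\filtnz$. Given a reduced decomposition $R=DV$ for $\filtnz$, the zigzag representative of the $p$-dimensional bar with pair $(\sigma,\tau)$ can be extracted from $R[\cdot,\tau]$ and $V[\cdot,\tau]$ in time $O((p+1)m\log m)$ plus the size of the output.
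\end{theorem}

Here $p\le\log_2m$, because a simplex enters after all its faces. An \emph{edit} of a matrix removes $O(1)$ rows and columns and inserts $O(1)$ new ones at arbitrary positions. The remaining rows and columns keep their order and their common entries.

\begin{observation}[{\cite[Sections 3 and 4.1]{DHM26}}]\label{obs:ops}
A switch either leaves the boundary matrix of $\filtnz$ unchanged or performs one row transposition and one column transposition. An expansion or a contraction performs one edit.
\end{observation}

Indeed, an inward operation adds or removes one cell and its cone. An outward contraction replaces two cells and their cones by one cell and its cone, and an outward expansion does the reverse. The resulting change of adjacency is confined to the rows and columns of these cells. A scan of the filtration finds the new rows and columns in $O(m\operatorname{polylog}m)$ time.

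\section{Sketches}\label{sec:sketch}

This section identifies the part of a frame that matters when each element stays in a known range of positions.

\paragraph{Ranges.}
A \emph{range system} $I$ gives each element $x$ a non-empty integer interval $I(x)=[\ell(x),r(x)]$. Two elements of the same side \emph{overlap} if their ranges intersect. The \emph{size} of $I$ is the number of ordered pairs $(x,y)$ that overlap, including those with $x=y$. We write $I'\subseteq I$ if $I'(x)\subseteq I(x)$ for all $x$, and we denote the ends of $I'(x)$ by $\ell'(x)$ and $r'(x)$.

An ordering is \emph{sorted} for $I$ if $r$ is non-decreasing along both sides. In such an ordering, the \emph{truncation} of an upper triangular matrix sets the entry $(x,y)$ to zero whenever $x$ and $y$ do not overlap. An element $x$ that precedes $y$ overlaps it exactly when $r(x)\ge\ell(y)$. So the truncation keeps, in each column, a \emph{run} of consecutive entries ending on the diagonal.

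\paragraph{Sketches and refinements.}
A \emph{sketch} for $I$ is a sorted ordering together with a triple $(X,P,Y)$. Here $P$ is a partial permutation matrix. The matrices $X$ and $Y$, indexed by the rows and by the columns of $P$ respectively, are invertible, upper triangular, and equal to their truncations. The size of the sketch is that of $I$. It is the \emph{sketch of a frame} $(A,B)$ of $M$ if $P=A^\tr MB$ and $X,Y$ are the truncations of $A^{-1},B^{-1}$.

Let $I'\subseteq I$. A \emph{refinement} of the sketch to $I'$ consists of an ordering sorted for $I'$ and invertible matrices $G,H$ such that:
\begin{itemize}
\item $G^{-1}X$ and $H^{-1}Y$ are upper triangular in the new ordering;
\item $G^\tr PH$ is a partial permutation matrix.
\end{itemize}
Its \emph{outcome} is the sketch for $I'$ formed by $G^\tr PH$ and the truncations of $G^{-1}X$ and $H^{-1}Y$. This definition refers only to the sketch. The next proposition shows that the discarded entries are never needed.

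\begin{proposition}\label{prop:trunc}
Let $(G,H)$ be a refinement of the sketch of a frame $(A,B)$ of $M$. Then $(AG,BH)$ is a frame of $M$ for the new ordering, and its sketch is the outcome of the refinement.
\end{proposition}

\begin{proof}
We have $(AG)^\tr M(BH)=G^\tr PH$. Fix a column $j$. The vector $B^{-1}[\cdot,j]-Y[\cdot,j]$ is supported on $L=\{x\mid r(x)<\ell(j)\}$, which is a prefix of the old order. Since $Y$ is invertible and upper triangular, this vector is a combination of the columns $Y[\cdot,x]$ with $x\in L$. Column $j$ of $(BH)^{-1}-H^{-1}Y$ is thus a combination of the columns $(H^{-1}Y)[\cdot,x]$ with $x\in L$.

Such a column is supported on elements $y$ that come no later than $x$ in the new order. These satisfy
\[
r'(y)\le r'(x)\le r(x)<\ell(j)\le\ell'(j).
\]
So $y$ precedes $j$ in the new order and does not overlap it in $I'$. Hence $(BH)^{-1}$ is upper triangular and has the same truncation as $H^{-1}Y$. The same argument applies to $AG$.
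\end{proof}

Every sketch is the sketch of the frame $(X^{-1},Y^{-1})$ of $X^\tr PY$. Applying the proposition twice to this frame shows that refinements \emph{compose}: if $(G',H')$ refines the outcome of $(G,H)$, then $(GG',HH')$ is a refinement with the same final outcome.

\paragraph{Frozen elements.}
An element is \emph{isolated} if it overlaps only itself. It is \emph{frozen} if it is isolated and is either unpaired or paired with an isolated element. All other elements are \emph{live}. The matrices $X,P,Y$ are direct sums of a live part and a frozen part, and $X,Y$ are diagonal on the frozen part. This gives the following.

\begin{observation}\label{obs:frozen}
The live part of a sketch is a sketch. Any refinement of it, extended by the identity, is a refinement of the whole sketch. Under this refinement the frozen elements stay frozen and their pairs do not change.
\end{observation}

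\begin{proposition}\label{prop:size}
Suppose that some ordering puts every element $x$ at a position in $I(x)$. Then the live part of a sketch for $I$ has size $O(\Lambda)$, where $\Lambda=\sum_x(r(x)-\ell(x))$.
\end{proposition}

\begin{proof}
Charge each overlapping pair of distinct elements to a member $x$ with the longer range. The two positions differ by at most $2(r(x)-\ell(x))$, so there are at most $4\Lambda$ such pairs. Every live element belongs to one of them or is the partner of an element that does.
\end{proof}

\section{Refining a sketch}\label{sec:refine}

We now refine a sketch of size $E$ in $O(E^{\omega/2})$ time. The matrices $G$ and $H$ may have too many non-zero entries to be written down in this time, so we first describe the factored form in which we keep them.

\subsection{Sweeps}

A sequence of sets $S_1,\dots,S_h$ is \emph{consecutive} if, for each element, the indices of the sets containing it form an interval. Empty sets will be ignored. A square matrix \emph{acts on} $S$ if it equals the identity outside the block $S\times S$. A \emph{sweep} is a product $T_h\cdots T_1$, stored factor by factor, in which $T_i$ acts on $S_i$ and the sequence $S_1,\dots,S_h$ is consecutive. Its \emph{weight} is $\sum_i|S_i|^2$. Reversing the order of the factors gives a sweep again.

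\begin{proposition}\label{prop:group}
Let $S_1,\dots,S_h$ be a consecutive sequence with $w$ elements in total. Let $E$ be the number of ordered pairs of elements, equal or not, that lie in a common set. In $O(\sum_i|S_i|)$ time the sequence can be cut into groups, with unions $Z_1,\dots,Z_g$, such that:
\begin{enumerate}
\item[(a)] the union of $S_i$ and the earlier sets of its group has at most $2|S_i|$ elements;
\item[(b)] $\sum_a|Z_a|\le2w$;
\item[(c)] $\sum_a|Z_a|^2\le16E$.
\end{enumerate}
\end{proposition}

\begin{proof}
Say that an element \emph{expires} at the last set containing it. Scan the sets, and close the current group as soon as at least half of its union has expired. This happens at $S_h$ at the latest.

Just before $S_i$ joins a group, the expired elements of the union are no more numerous than the unexpired ones, and the latter all lie in $S_i$. This proves (a).

Let $f_a\ge|Z_a|/2$ be the number of elements that expire in group $a$. Each element expires once, which proves (b). List these $f_a$ elements in order of expiry. If the $t$-th one expires at $S_i$, then $t\le2|S_i|$ by (a), so it shares a set with at least $t/2$ elements. Hence $E\ge\sum_af_a^2/4\ge\sum_a|Z_a|^2/16$.
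\end{proof}

\begin{proposition}\label{prop:apply}
A sweep of weight $e$ can be applied to a $w\times n$ matrix in $O((wn+e)\mu^{\omega-2})$ time, where $\mu=\min\{n,\max_i|S_i|\}$.
\end{proposition}

\begin{proof}
Process the groups of Proposition~\ref{prop:group} in order. In group $a$, take the longest initial segment of sets whose union has at most $n$ elements, and multiply the corresponding factors together. By (a), including $T_i$ in this product costs $O(|S_i|^\omega)=O(|S_i|^2\mu^{\omega-2})$. The product acts on $z\le\min\{n,2\mu,|Z_a|\}$ indices. Applying it to the matrix costs $O(nz^{\omega-1})=O(n|Z_a|\mu^{\omega-2})$.

By (a), each remaining factor of the group has $|S_i|>n/2$, and so $\mu>n/2$. We apply it directly in $O(|S_i|^2n^{\omega-2})=O(|S_i|^2\mu^{\omega-2})$ time. Summing these costs and using (b) gives the bound.
\end{proof}

\subsection{Lowering the right ends of the columns}\label{sec:onesided}

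Let $(X,P,Y)$ be a sketch for $I$ of size $E$. We first assume that $I'\subseteq I$ differs from $I$ only in the right ends of the column ranges. The rows then keep their order.

\paragraph{Step I.}
We divide the change into rounds, each of which reorders one block of columns. Renumber the distinct values among $\ell(y),r'(y),r(y)$, taken over all columns $y$, as $1,\dots,h$ in increasing order. Let $Q_p=\{y\mid p\in I(y)\}$. Each $p$ is one of the three values of some column $y$, and all members of $Q_p$ overlap this $y$. So $\sum_p|Q_p|\le3E$.

The sequence $Q_h,\dots,Q_1$ is consecutive, and two columns share a set exactly when they overlap. Proposition~\ref{prop:group} thus gives integers $h=p_0>p_1>\dots>p_g=0$ such that
\begin{equation}\label{eq:bags}
\sum_a|Z_a|^2\le16E,\qquad\text{where }Z_a=\{y\mid \ell(y)\le p_{a-1}\text{ and }r(y)>p_a\}.
\end{equation}
Define intermediate right ends by
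\[
r_a(y)=\max\{r'(y),\min\{r(y),p_a\}\},
\]
so that $r=r_0\ge r_1\ge\dots\ge r_g=r'$. Round $a$ passes from $r_{a-1}$ to $r_a$. Its block is
\[
S_a=\{y\mid p_a<r_{a-1}(y)\le p_{a-1}\}=\{y\mid r'(y)\le p_{a-1}\text{ and }r(y)>p_a\}\subseteq Z_a.
\]
This set is contiguous in any order sorted by $r_{a-1}$. Outside it we have $r_a=r_{a-1}$, and inside it $p_a\le r_a\le p_{a-1}$. Sorting the block by $r_a$ therefore sorts all the columns by $r_a$.

\paragraph{Step II.}
We carry out the rounds $a=1,\dots,g$ on $P$ and $Y$, and postpone all changes to $X$. At the start of round $a$, let $S_a^*$ be the set of rows paired with columns of $S_a$. The round does the following:
\begin{itemize}
\item Sort $S_a$ by $r_a$. Compute a frame $(\alpha,\beta)$ of
\[
M_a=P[S_a^*,S_a]\;Y[S_a,S_a]
\]
for the order of the rows and the \emph{new} order of $S_a$. If $S_a^*$ is empty, let $\beta$ be the identity.
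\item Let $G_a$ act on $S_a^*$ by $\alpha$, and let $H_a$ act on $S_a$ by $Y[S_a,S_a]\,\beta$.
\item Replace $P$ by $G_a^\tr PH_a$. Replace $Y$ by the truncation of $H_a^{-1}Y$ for the ranges $[\ell,r_a]$.
\end{itemize}

\begin{proposition}\label{prop:round}
Each $(G_a,H_a)$ is a refinement, and round $a$ takes $O(|Z_a|^\omega)$ field operations. The products $G=G_1\cdots G_g$ and $H=H_1\cdots H_g$ are sweeps of weight $O(E)$.
\end{proposition}

\begin{proof}
All non-zero entries of $P$ in the rows $S_a^*$ or the columns $S_a$ lie in the block $S_a^*\times S_a$. So $G_a^\tr PH_a$ is $P$ with this block replaced by $\alpha^\tr M_a\beta$, and it is a partial permutation matrix. The matrix $G_a$ is upper triangular, so multiplying by $G_a^{-1}$ keeps the row matrix upper triangular. The matrix $H_a^{-1}Y$ differs from $Y$ only in the rows $S_a$. These rows still vanish before the block, and the diagonal block is now $\beta^{-1}$. Since $S_a$ is contiguous, $H_a^{-1}Y$ is upper triangular in the new order. Thus $(G_a,H_a)$ is a refinement.

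The new truncation also affects only the rows $S_a$, since no other right end has changed. If $Y[x,j]\ne0$ for some $x\in S_a$, then $\ell(j)\le r_{a-1}(x)\le r_{a-1}(j)\le r(j)$, and so $j\in Z_a$. The round therefore works only on matrices with at most $|Z_a|$ rows and columns.

The sequence $S_1,\dots,S_g$ is consecutive by the second formula for $S_a$. Since $M_a$ has full row rank, a row $i\in S_a^*$ is again paired with some $y\in S_a$ after round $a$. If $y\in S_{a+1}$, then $i\in S_{a+1}^*$. Otherwise $y$ lies in no later block, the pair $(i,y)$ is never touched again, and $i$ lies in no later set. So $S_1^*,\dots,S_g^*$ is consecutive too. Finally, $|S_a^*|\le|S_a|\le|Z_a|$, and \eqref{eq:bags} bounds both weights.
\end{proof}

By \eqref{eq:bags}, all rounds together take $O(\sum_a|Z_a|^\omega)=O(E^{\omega/2})$ field operations.

\paragraph{Step III.}
Since refinements compose, $(G,H)$ is a refinement to $I'$. Step II has produced all of its outcome except the truncation of $G^{-1}X=G_g^{-1}\cdots G_1^{-1}X$.

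Let $W$ be an interval in the order of the rows that contains the run of column $x$ of $X$. All the matrices involved are upper triangular, so
\begin{equation}\label{eq:window}
(G^{-1}X)[W,x]=G_g^{-1}[W,W]\cdots G_1^{-1}[W,W]\;X[W,x].
\end{equation}
The restricted factors form a sweep on the sets $S_a^*\cap W$. Let $e_W$ be its weight.

For each power of two $w\le2E$, consider the columns of $X$ whose runs have length in $(w/2,w]$. There are at most $2E/w$ of them. Cover the rows by the \emph{windows} of positions $(tw,(t+2)w]$, for $t=0,1,\dots$, and assign each of these columns to one window containing its run. If $n_W$ columns are assigned to $W$, then $\sum_Wwn_W\le2E$. Each row lies in at most two windows, so $\sum_We_W=O(E)$.

For each window, we evaluate \eqref{eq:window} for all its columns at once by Proposition~\ref{prop:apply}. Here $\mu\le\min\{2E/w,2w\}$, so the cost for this value of $w$ is
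\[
O\bigl(E\cdot\min\{w,E/w\}^{\omega-2}\bigr).
\]
These terms decay geometrically on both sides of $w=\sqrt E$, and their sum is $O(E^{\omega/2})$.

\paragraph{Summary.}
Steps I--III use $O(E^{\omega/2})$ field operations. Sorting, locating entries, and splitting the factors among the windows take $O(E\log^2E)$ time, which is within this bound. The general case follows by symmetry.

\begin{theorem}\label{thm:refine}
Given a sketch for $I$ of size $E$ and a range system $I'\subseteq I$, one can compute a refinement $(G,H)$ to $I'$ and its outcome in $O(E^{\omega/2})$ time. Each of $G$ and $H$ is given as a product of two sweeps of weight $O(E)$.
\end{theorem}

\begin{proof}
Lower the right ends of the columns as above. Lower those of the rows by the same procedure applied to $(Y,P^\tr,X)$. Then raise all left ends, which keeps the ordering sorted and only discards entries. The size never grows, and the three refinements compose.
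\end{proof}

\section{Sequences of updates}\label{sec:seq}

We are given an ordered matrix and a sequence of updates to it. A \emph{query} $(t,j)$ asks for column $j$ of $R$ and of $V$ in a reduced decomposition after $t$ updates. Queries with the same $t$ must be answered from the same decomposition. To \emph{process} the sequence is to report the initial pairing, report the pairs that change at each update, and answer all queries. The pairings do not depend on the queries, so the queries may be chosen after the pairings are known.

\subsection{Transpositions}

\begin{proposition}\label{prop:trans}
For a matrix $M$ with at most $m$ rows and $m$ columns, a sequence of $k$ transpositions with $q$ queries can be processed in $O(m^\omega+km^{\omega-2}+qm^{\omega-1})$ time.
\end{proposition}

\begin{proof}
We cut the sequence into pieces of at most $m^2$ transpositions and treat each piece separately. It then suffices to prove the bound $O(m^\omega+qm^{\omega-1})$ for $k\le m^2$.

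\emph{The recursion.} Let $\ord_0,\dots,\ord_k$ be the successive orderings. For $s\le t$, let $I_{s,t}(x)$ be the set of positions that $x$ takes in $\ord_s,\dots,\ord_t$. This set is an interval. A transposition lengthens at most two ranges, each by at most one. By Proposition~\ref{prop:size}, the live part of any sketch for $I_{s,t}$ has size $O(t-s)$.

Form a binary tree with root $[0,k]$. A node $[s,t]$ with $t-s\ge2$ has children $[s,u]$ and $[u,t]$, where $u=\lfloor(s+t)/2\rfloor$. A node $[t-1,t]$ has the leaves $[t-1,t-1]$ and $[t,t]$ as children. The ranges of a child are contained in those of its parent.

At the root, compute a frame $(A,B)$ of $M$ for an ordering sorted for $I_{0,k}$, and take its sketch. This costs $O(m^\omega)$. At every internal node $[s,t]$, refine the live part of its sketch to the ranges of each child by Theorem~\ref{thm:refine}, and pass the live part of the outcome to that child. We also pass down the initial positions of the live elements. Every element that moves during $[s,t]$ is live, so replaying the transpositions of the node yields the ranges of its children. The node thus costs $O((t-s)^{\omega/2})$. Since $\omega>2$, the whole tree costs
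\[
O\Bigl(\sum_{i\ge0}2^i\,(k/2^i)^{\omega/2}\Bigr)=O(k^{\omega/2})=O(m^\omega).
\]

\emph{The pairings.} At a leaf $[t,t]$, the only sorted ordering is $\ord_t$. Let $(G^{(1)},H^{(1)}),\dots,(G^{(d)},H^{(d)})$ be the refinements on the path from the root to this leaf, extended by the identity. By Observation~\ref{obs:frozen} and Proposition~\ref{prop:trunc},
\begin{equation}\label{eq:leaf}
\bigl(AG^{(1)}\cdots G^{(d)},\;BH^{(1)}\cdots H^{(d)}\bigr)
\end{equation}
is a frame of $M$ for $\ord_t$. Its pairing consists of the pairs frozen along the path. In particular, the pairings for $\ord_{t-1}$ and $\ord_t$ differ only on the $O(1)$ live elements of the node $[t-1,t]$. We find the change by comparing the outcomes at its two leaves.

\emph{The queries.} Fix one leaf for each time $t$. A query $(t,j)$ needs column $j$ of the second matrix in \eqref{eq:leaf}. We start with the $j$-th unit vector at the leaf and move all query vectors up the tree together, multiplying them by the matrix $H$ of each edge.

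At depth $i$, the sweeps have weight $O(m^2/2^i)$, so their sets have $O(m/2^{i/2})$ elements. There are at most $2^i$ edges at this depth, and each query passes through at most one of them. By Proposition~\ref{prop:apply}, they cost
\[
O\bigl((mq+m^2)\,(m/2^{i/2})^{\omega-2}\bigr)
\]
together. The sum over $i$ is $O(m^\omega+qm^{\omega-1})$. At the root we multiply the vectors by $B$ and rescale them to get the columns of $V$, and then multiply by $M$ to get those of $R$. These two products obey the same bound.
\end{proof}

In a linear homotopy, two cells exchange places at most once, and the $O(m^2)$ exchanges can be listed in order in $O(m^2\log m)$ time~\cite{CEM06}. Each exchange is one row transposition and one column transposition of the boundary matrix. The vineyard is described by the initial pairing and the list of its changes. Proposition~\ref{prop:trans} therefore gives our main theorem.

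\begin{theorem}\label{thm:vineyard}
The vineyard of a linear homotopy between two filtrations of a complex with $m$ cells can be computed deterministically, over any field, in $O(m^\omega)$ time. The same bound holds for any given sequence of $O(m^2)$ transpositions of cells, and it includes any $O(m)$ representatives requested at arbitrary times.
\end{theorem}

\begin{remark}\label{rem:online}
The future is needed only to choose the ranges, so a speed limit can replace it. Suppose that orderings arrive one at a time and that each element moves by at most $s$ positions per step, where $1\le s\le m$. At each time divisible by $2^j$, take as level-$j$ ranges the intervals of radius $2^js$ around the current positions. They lie inside the latest ranges of level $j+1$, and their sketch has size $O(2^jsm)$. Compute the first level with $2^js\ge m$ from scratch and the lower levels by refinement. At every step, refine level $0$ to the current positions. The sum in the proof above shows that each pairing is then obtained \emph{online} in amortized time $O(sm^{\omega-1})$. Performing the transpositions one by one takes $O(sm^2)$ time.
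\end{remark}

\subsection{Expansions and contractions}

An edit can be simulated by transpositions in a larger matrix that does not change.

\begin{proposition}\label{prop:edit}
Suppose that a matrix always has $O(m)$ rows and columns. A sequence of $k$ transpositions and $b$ edits, with $q$ queries, can be processed in $O(m^\omega+km^{\omega-2}+(b+q)m^{\omega-1})$ time.
\end{proposition}

\begin{proof}
Cut the sequence after every $m$ edits. In one piece, give each inserted row or column a fresh label. Let $M^+$ be the matrix on all the $O(m)$ elements that are present at some time in the piece. The entry of a row and a column does not change while both are present, and we use it as their entry in $M^+$. If they are never present together, we use zero.

Order $M^+$ so that, on each side, the present elements come first and are in their current order. The current matrix is then a leading submatrix of $M^+$, so its pairing and a reduced decomposition are obtained by restriction. An edit moves $O(1)$ elements into or out of the leading part, which takes $O(m)$ transpositions. Now apply Proposition~\ref{prop:trans} to $M^+$ and sum over the pieces.
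\end{proof}

We apply this to the boundary matrix of $\filtnz$, using Observation~\ref{obs:ops} and Theorem~\ref{thm:apex}. Their $O(m\operatorname{polylog}m)$ costs are absorbed by $O(m^{\omega-1})$.

\begin{theorem}\label{thm:zigzag}
Let a zigzag filtration undergo a given sequence of $k$ switches and $b$ expansions and contractions, during which its length never exceeds $m$. The initial barcode, all its changes, and any $q$ zigzag representatives at arbitrary times can be computed in time
\[
O\bigl(m^\omega+km^{\omega-2}+(b+q)m^{\omega-1}\bigr)
\]
plus the size of the representatives.
\end{theorem}

\section{Standard representatives}\label{sec:standard}

The \emph{standard reduction}~\cite{ELZ02} treats the columns from left to right. While the current column shares its pivot with an earlier reduced column, it subtracts the multiple of that column which clears the pivot. We call the result the \emph{standard decomposition}. It depends only on the current filtration. An algorithm that reproduces it therefore also restores the representatives whenever an operation is undone.

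\subsection{Reduction to invertible matrices}

For any matrix $D$, possibly rectangular, define the invertible matrix
\[
\widehat D=\begin{pmatrix}D&\mathrm{Id}\\ J&0\end{pmatrix},
\]
where $J$ is the identity matrix with its rows reversed. While a column $j$ of the left part is being reduced, its lower part starts in the row where $J[\cdot,j]$ has its one. No earlier column has this pivot, so the reduction of column $j$ stops if the upper part vanishes. The standard decomposition of $D$ is thus the leading part of that of $\widehat D$.

Each of the eight operations is an edit of $D$, because a transposed cell can be removed and reinserted. A row or column can be removed by first making it zero, and it can be inserted as zero and then filled. This gives the following.

\begin{observation}\label{obs:simple}
Each operation is an edit of $\widehat D$. It can be carried out in $O(1)$ steps of two kinds, with the matrix invertible throughout:
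\begin{enumerate}
\item[(i)] adding a matrix of rank one;
\item[(ii)] inserting or deleting a row and a column that are zero except for a one where they meet.
\end{enumerate}
\end{observation}

A step of kind (ii) only adds or removes a direct summand $(1)$ in the standard $R$, $V$, and $V^{-1}$.

Now let $M$ be an invertible $n\times n$ matrix with standard decomposition $R=MV$, and let $U=V^{-1}$. Let $c_i$ be the column whose pivot is row $i$. We call $c_1,\dots,c_n$ the \emph{pivot order}. Put $C_i=\{c_1,\dots,c_i\}$ and $u_i=U[c_i,\cdot]$, and let $W_i$ be the span of the first $i$ rows of $M$.

\begin{observation}\label{obs:echelon}
The vectors $u_1,\dots,u_i$ span $W_i$. The vector $u_i$ is the only vector of $W_i$ that vanishes on $C_{i-1}$ and has first non-zero entry $1$. This entry is at $c_i$.
\end{observation}

\begin{proof}
We have $M=RU=\sum_iR[\cdot,c_i]\,u_i$, and the columns $R[\cdot,c_1],\dots,R[\cdot,c_n]$ form an invertible lower triangular matrix. This proves the first claim. Off the diagonal, column $j$ of $U$ records the multiples of the reduced columns that were subtracted from column $j$. Those columns precede $j$, and their pivots precede the pivot of $j$ (compare \cite[Lemma 1]{NM24}). So $u_i$ starts with a $1$ at $c_i$ and vanishes on $C_{i-1}$. It follows that restriction to the coordinates $C_{i-1}$ is an isomorphism on $W_{i-1}$. The vectors of $W_i$ that vanish on $C_{i-1}$ therefore form a line.
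\end{proof}

\subsection{Online update}

Observation~\ref{obs:echelon} says that the standard decomposition is an LU factorization with the columns in pivot order. We update it in the manner of Bennett~\cite{Ben65}, but we must also follow the changes of the pivot order. Primes refer to the updated matrix.

\begin{proposition}\label{prop:rankone}
Let $M$ and $M'=M+xy$ be invertible, where $x$ is a column vector and $y$ is a row vector. Then $|C_i'\setminus C_i|\le1$ for all $i$, and $R',U',V'$ can be computed from $R,U,V$ in $O(n^2)$ time.
\end{proposition}

\begin{proof}
Write $x=\sum_i\xi_iR[\cdot,c_i]$ by forward substitution. Then $M'=\sum_iR[\cdot,c_i](u_i+\xi_iy)$, so the vectors $u_h+\xi_hy$ with $h\le i$ form a basis of $W_i'$. Starting from $y_0=z_0=y$ and $\gamma_0=1$, define
\begin{equation}\label{eq:rec}
y_i=y_{i-1}-y_{i-1}[c_i]\,u_i,\qquad
\gamma_i=\gamma_{i-1}+y_{i-1}[c_i]\,\xi_i,\qquad
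z_i=z_{i-1}-z_{i-1}[c_i']\,u_i'.
\end{equation}
By induction, $y_i$ vanishes on $C_i$ and $z_i$ vanishes on $C_i'$. Likewise, $y_i\equiv\gamma_iy$ and $z_i\equiv y$ modulo $W_i'$.

The space $W_i'$ lies in the span of $u_1,\dots,u_i,y_i$, and the non-zero vectors in this list start at distinct positions. So $C_i'\setminus C_i$ is either empty or consists of the position $c$ at which $y_i$ starts. Put $\theta_i=0$ in the first case and $\theta_i=-u_{i+1}[c]/y_i[c]$ in the second. The vector
\begin{equation}\label{eq:newrow}
u_{i+1}+\theta_iy_i+(\xi_{i+1}-\theta_i\gamma_i)\,z_i
\end{equation}
vanishes on $C_i'$. It is congruent to $u_{i+1}+\xi_{i+1}y$ modulo $W_i'$, so it is a non-zero vector of $W_{i+1}'$. By Observation~\ref{obs:echelon}, it is a non-zero multiple of $u_{i+1}'$. Alternating \eqref{eq:newrow} and \eqref{eq:rec} thus computes $U'$ in $O(n^2)$ time.

Now regard the scalars found in this computation as constants. The same relations recover $U$ from $U'$. From $z_n=0$ we get $z_{n-1},\dots,z_0=y_0$ by \eqref{eq:rec}. We then get $u_1,y_1,u_2,y_2,\dots$ by \eqref{eq:newrow} and \eqref{eq:rec}. This is a program of $O(n)$ additions and multiplications by constants, run on each coordinate separately. It computes a linear map $F$ with $U=FU'$. By the transposition principle~\cite{BLS03}, reversing the program multiplies a row vector by $F$ in $O(n)$ operations. We therefore obtain
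\[
V'=VF\qquad\text{and}\qquad R'=M'V'=RF+x\,(yV')
\]
in $O(n^2)$ time.
\end{proof}

\begin{theorem}\label{thm:online}
The standard decomposition for $\filtnz$ can be maintained explicitly and online in $O(m^2)$ worst-case time for each of the eight operations. A single forward switch can change $\Omega(m^2)$ of its entries.
\end{theorem}

\begin{proof}
We maintain $R,U,V$ for $\widehat D$ by Observation~\ref{obs:simple} and Proposition~\ref{prop:rankone}.

For the lower bound, join two vertices by internally disjoint paths: two paths $\pi,\pi'$ of length $n\ge2$, and $n$ short paths of length two. Choose edges $e\in\pi$ and $e'\in\pi'$. Insert all vertices, then the other edges of $\pi$ and $\pi'$, then $e$ and $e'$, and then the short paths. Finally delete everything. This filtration has length $m=\Theta(n)$.

The standard reduction never uses a zero column of $R$. So the column of $V$ for an edge that closes a cycle is its fundamental cycle in the spanning tree of negative edges. The cycle closed by each short path runs through $\pi$. After $e$ and $e'$ are switched, it runs through $\pi'$. Hence at least $2n^2$ entries of $V$ change.
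\end{proof}

\subsection{Updates given in advance}

The quadratic bound can be beaten if the standard columns are needed only on request.

\begin{theorem}\label{thm:stdoffline}
In the setting of Theorem~\ref{thm:zigzag}, the $q$ representatives can be taken from the standard decompositions, in time $O((m+k+b+q)\,m^{\omega-1})$ plus their size.
\end{theorem}

\begin{proof}
First apply Proposition~\ref{prop:edit} to $\widehat D$, treating each operation as an edit. This yields the pairing, and hence the pivot order, after every operation.

Next consider the same sequence of matrices, but with the columns always listed in pivot order. By Observation~\ref{obs:echelon}, the standard $U$ is upper triangular in this order too. So the standard decomposition is still reduced, and it pairs row $i$ with $c_i$. In \emph{any} reduced decomposition for this order, the vector $V[\cdot,c_i]$ is therefore supported on $C_i$, equals $1$ at $c_i$, and is annihilated by the first $i-1$ rows. These rows and the columns $C_{i-1}$ form an invertible submatrix, so the vector is unique. Every query on the reordered sequence thus returns standard columns.

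It remains to count the updates of the reordered sequence. In a step of kind (i), the displacements of the columns in the pivot order sum to $\sum_i|C_i\mathbin{\triangle}C_i'|\le2n$, by Proposition~\ref{prop:rankone}. The number of inversions of a permutation is at most the sum of its displacements~\cite{DG77}. A step of kind (ii) inverts no pair of surviving columns. So an operation inverts $O(m)$ pairs of surviving columns, and insertion sort realizes these by $O(m)$ transpositions in $O(m)$ time. Each operation thus amounts to $O(1)$ edits and $O(m)$ transpositions. A second application of Proposition~\ref{prop:edit}, followed by Theorem~\ref{thm:apex}, gives the bound.
\end{proof}

\section{Conclusion}

A vineyard can be computed in matrix multiplication time, just as a single barcode can. For a sequence of updates to a zigzag filtration that is given in advance, the amortized costs after an initial $O(m^\omega)$, apart from the output, are:
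\begin{itemize}
\item switch: $O(m^{\omega-2})$;
\item expansion, contraction, or requested representative: $O(m^{\omega-1})$;
\item any operation or request, with standard representatives: $O(m^{\omega-1})$.
\end{itemize}
Maintaining the standard decomposition explicitly and online costs $\Theta(m^2)$ per operation in the worst case.

The three amortized bounds need the updates in advance and rely on fast matrix multiplication. With $\omega=3$, the first two are the bounds of~\cite{CEM06,DHM26}. We make no use of sparsity and claim no lower bound for vineyards of simplicial complexes. It also remains open whether some choice of representatives other than the standard one depends only on the filtration and can be maintained in $O(m)$ time per switch.

\appendix

\section{Generalization to several parameters}\label{sec:multi}

Fix $d\ge2$ and a full-dimensional convex polytope $\Omega\subseteq\mathbb{R}^d$. Let each of the $m$ cells $\sigma$ of a complex carry a function $f_\sigma\colon\mathbb{R}^d\to\mathbb{R}$ that is the maximum of $O(1)$ affine functions. Assume that the values $f_\sigma(v)$ define a filtration for every $v\in\Omega$, and that arithmetic on coordinates takes unit time. This covers the linear pieces of a persistence diagram bundle~\cite{Hic22}. It also covers the persistent homology transform of a simplicial complex in $\mathbb{R}^{d+1}$, once the directions are scaled to lie on the facets of a cube.

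For each pair of cells, and for each choice of one affine piece from each with non-constant difference, take the hyperplane on which the two pieces agree. This gives a multiset of $N=O(m^2)$ hyperplanes. At a \emph{generic} point, one on none of them, we order the cells by value and break ties by a fixed order that puts faces first. The relative order of two cells is then determined by the position of the point relative to their hyperplanes.

We use hierarchical cuttings~\cite{Cha93,Mat93}, with the usual symbolic perturbation for degenerate input. There is a constant $\rho>1$ with the following property. For $1\le K\le N$, one can build in $O(N(N/K)^{d-1})$ time a tree of possibly unbounded simplices, which we call \emph{regions}, such that:
\begin{itemize}
\item the root is $\mathbb{R}^d$, and each inner region is subdivided into $O(1)$ children;
\item level $i$ has $O(\rho^{id})$ regions, each with a list of the at most $N/\rho^i$ hyperplanes that meet its interior;
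\item the last level is the first one with $N/\rho^i\le K$.
\end{itemize}

\begin{theorem}\label{thm:multi}
For $1\le K\le m^2$, the family can be preprocessed in $O((m^2/K)^dK^{\omega/2})$ time so that the barcode at any $v\in\Omega$ can be reported in $O(m+K^{\omega/2})$ time. In particular, $O(m^{2d+1-2d/\omega})$ preprocessing gives $O(m)$ query time.
\end{theorem}

\begin{proof}
By adding dummy hyperplanes, assume $N\ge m^2$. A pair of cells is \emph{decided} in a region if none of its hyperplanes meets the interior. Its order is then the same at all generic points of the region. For a row or column $x$, let $\ell(x)$ be one plus the number of its decided predecessors, and let $r(x)$ be $m$ minus the number of its decided successors.

The range $[\ell(x),r(x)]$ contains the position of $x$ at every generic point of the region, and $r(x)-\ell(x)$ is the number of undecided pairs involving $x$. By Proposition~\ref{prop:size}, the live part of a sketch at level $i$ has size $O(N/\rho^i)$. The ranges of a child lie inside those of its parent, and they are found by scanning the parent's list.

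Compute a sketch at the root in $O(m^\omega)$ time, and refine the live parts down the tree as in Proposition~\ref{prop:trans}. Each region stores the elements that become frozen there, with their pairs. Each leaf also stores its live part. By Theorem~\ref{thm:refine}, level $i$ costs $O(\rho^{id}(N/\rho^i)^{\omega/2})$. Since $d>\omega/2$, the last level dominates, and it also dominates the construction of the tree.

Given $v$, perturb it symbolically to a generic point of $\Omega$. By continuity, the order at this point is compatible with the values at $v$. Walk down to a leaf containing the point, collecting the frozen elements and their pairs in $O(m)$ time. Resolve the at most $K$ undecided pairs, and refine the live part to the resulting positions in $O(K^{\omega/2})$ time. By Observation~\ref{obs:frozen} and Proposition~\ref{prop:trunc}, this completes the pairing at $v$. The last claim follows by taking $K=m^{2/\omega}$.
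\end{proof}

For $d=2$, the preprocessing takes $O(m^{5-4/\omega})=O(m^{3.32})$ time, although the family can have $\Theta(m^4)$ different orderings. Even with $\omega=3$, it takes only $O(m^{11/3})$ time.

\end{document}
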